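\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\bu}{\mathfrak{bu}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\zz}{\bar{\bar{z}}}
\newcommand{\ZZ}{\overline{\overline{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\ang}[1]{\langle #1\rangle}
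\newcommand{\dd}{\delta^{\shortmid\shortmid}}
\newcommand{\ddd}{\delta^{\shortmid\shortmid\shortmid}}

\title[The degree $n+2$ part of the LMO functor]
{A short proof of the surgery formula for the degree $n+2$ part
of the LMO functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nozaki, Sato, and Suzuki gave a formula, modulo $\frac12\Z$, for the
degree $n+2$ part of the LMO functor of a degree $n$ clasper surgery.
They deduced that the torsion subgroup of $Y_6\IC/Y_7$ is an elementary
abelian $3$-group. Both proofs use a computer. We prove both results by
hand. The one term of degree three that enters the formula is determined
by the additivity of a clasper in its leaves and by a commutator of pure
braids. We also supply a term missing from the formula for disconnected
claspers, and we find elements of order $3$ in every degree divisible
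by $6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma_{g,1}$ be a compact oriented surface of genus $g$ bounded by
one circle. The homology cylinders over $\Sigma_{g,1}$ form a monoid
$\IC$ which contains the Torelli group, and the clasper calculus of
Goussarov~\cite{Gou99} and Habiro~\cite{Hab00} filters it by submonoids
$Y_n\IC$. The abelian group $Y_n\IC/Y_{n+1}$ receives a surgery map
$\sss_n$ from the module $\A^c_n$ of connected Jacobi diagrams with $n$
trivalent vertices. Cheptea, Habiro, and Massuyeau~\cite{CHM08} proved
with their LMO functor $\Zt$ that $\sss_n$ is a rational isomorphism, so
the remaining questions concern torsion. Elements of order $2$ in odd
degrees were found in \cite{CST16,NSS22a,NSS22b}. Their symplectic module
structure was recently studied by Faes, Massuyeau, and Sato~\cite{FMS26}.

The tool in \cite{NSS22a,NSS22b} is the degree $n+1$ part of $\Zt$.
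Nozaki, Sato, and Suzuki~\cite{NSS24} went one degree further and defined
\[
\zz_{n+2}\colon Y_n\IC/Y_{n+1}\to\A^c_{n+2}\otimes\Q/\tfrac12\Z ,
\]
together with a version $\ZZ_{n+2}$ for the surgery map $\SSS_n$ on
possibly disconnected diagrams. Their main result
\cite[Theorem~3.12]{NSS24} evaluates these maps on claspers. The purpose
of this paper is to give a simpler proof of it. The operations in the
statement are defined in Section~\ref{subsec:def}.

\begin{theorem}\label{thm:formula}
Let $J$ be a Jacobi diagram with $n\ge1$ trivalent vertices and with no
strut or self-loop, and fix a total order on the legs of each color.
If $J$ is connected, then
\[
(-1)^{b_1(J)+1}\zz_{n+2}(\sss_n(J))=\delta_0(J)+\delta_1(J)+\delta_2(J).
\]
For arbitrary $J$, we have in $\A^Y_{n+2}\otimes\Q/\frac12\Z$
\begin{align*}
(-1)^{b_1(J)}\ZZ_{n+2}(\SSS_n(J))
&=\delta_0(J)+\delta_1(J)+\delta_2(J)\\
&\quad+\sum_T\Bigl(\frac14(\delta^Y+\lambda+\dd)(J\sqcup T)
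 +\frac16J\sqcup T\sqcup T\Bigr)\\
&\quad+\frac14\sum_{\{T,T'\}}J\sqcup T\sqcup T',
\end{align*}
where $T$ and $T'$ run over distinct components of $J$ having one
trivalent vertex.
\end{theorem}

The last sum is empty unless $J$ has two such components. It is missing
from the arXiv version of \cite{NSS24}, and
Remark~\ref{rem:missing} shows that it is needed.

We also reprove the application \cite[Theorem~1.2]{NSS24}, where the lower
bound for $r$ is $\binom{2g}{2}$. Our argument for the lower bound works
in infinitely many degrees.

\begin{theorem}\label{thm:six}
For $g\ge0$, we have $\tor(Y_6\IC/Y_7)\cong(\Z/3\Z)^r$ with
$\binom{2g+1}{2}\le r\le4g^2$.
\end{theorem}

\begin{theorem}\label{thm:sixm}
For $m\ge1$, the group $Y_{6m}\IC/Y_{6m+1}$ contains $(\Z/3\Z)^r$ with
$r=\binom{2g+2m-1}{2m}$.
\end{theorem}

As in \cite{CHM08,NSS22a,NSS24}, we cut a clasper into vertices, edges,
and leaves, and glue their values. The hard step of \cite{NSS24} is the
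degree three term at a vertex. It is found there by evaluating two
presentations of one cobordism with a computer. We need this term only
modulo $\frac12\Z$. Its tree part is then forced by the relation for
cutting a leaf, and its loop part by the Kontsevich integral of the
Borromean braid (Lemma~\ref{lem:vertex}). Working with congruences
throughout also replaces the long expansions at the leaves by a single
Baker--Campbell--Hausdorff product (Lemma~\ref{lem:leaves}).

For Theorem~\ref{thm:six}, we solve the two-loop relations by hand in
place of computing Smith normal forms. We detect the torsion by an
explicit function on two-loop diagrams, so the four-loop diagrams of
degree $8$ used in \cite{NSS24} do not appear. No result of \cite{NSS24}
is used in our proofs.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} states the facts that we quote.
Theorem~\ref{thm:formula} is proved in Section~\ref{sec:hom}, and
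Theorems~\ref{thm:six} and~\ref{thm:sixm} in Section~\ref{sec:tor}.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{CHM08} and \cite[Section~2]{NSS22a}.

\subsection{Jacobi diagrams}
We call the trivalent vertices of a Jacobi diagram \emph{vertices} and the
colored univalent ones \emph{legs}. The \emph{degree} is the number of
vertices, and an edge is \emph{internal} if both its ends are vertices.
Modules of diagrams are taken over $\Z$, modulo the AS, IHX, and self-loop
relations. Products are disjoint unions. For the colors
$1^\pm,\dots,g^\pm$, the module $\A^Y_n$ is spanned by the diagrams of
degree $n$ without struts, $\A^c_n$ by the connected ones, and
$\A^c_{n,l}$ by the connected ones with first Betti number $l$.

We regard a bracket monomial as a rooted tree and write $\ang{P,Q}$ for
the result of joining the roots of $P$ and $Q$. Thus $\ang{a,b}$ is a
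strut and $T(a,b,d)=\ang{[a,b],d}$ is a tripod. Let $O(a_1,\dots,a_k)$ be
the wheel with $k$ legs, and let $\bu_pJ$ be $J$ with the vertex $p$
replaced by a triangle. By IHX, inserting a bubble $O(\cdot,\cdot)$ in an
edge at $p$ gives $\pm2\,\bu_pJ$.

A leg $u$ of color $a$ acts as $\ad_a$ along the path formed by the other
two edges at its vertex. Replacing $\ad_a$ by $\ad_a^2$ or $\ad_a^3$, that
is, $u$ by two or three parallel legs, gives diagrams $\dd_uJ$ and
$\ddd_uJ$. The first is defined only up to a sign, which will never
matter.

For any set of colors, let $\Lat$ be the $\Z$-span of the diagrams in the
rational space of diagrams. Then
$\A^Y_n\otimes\Q/\frac12\Z$ is $\A^Y_n\otimes\Q$ modulo $\frac12\Lat$.

\begin{definition}
A series $F=F_m+F_{m+1}+\cdots$, graded by degree, is \emph{tame of order
$m$} if $F_m\in\Lat$ and $F_{m+1}\in\frac12\Lat$. For two such series,
$F\equiv_mF'$ means
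\[
F_m=F'_m,\qquad F_{m+1}-F'_{m+1}\in\Lat,\qquad
F_{m+2}-F'_{m+2}\in\tfrac12\Lat .
\]
\end{definition}

A multilinear operation which preserves $\Lat$ and adds degrees respects
tameness and congruence, the orders being added. This applies to disjoint
union and to gluing of legs. It also applies to gluing through the
exponential of an integral combination of struts, which is a sum over
matchings with integer coefficients. Moreover, if $F_0=0$, the class of
$\exp F$ for $\equiv_0$ depends only on that of $F$. We use these remarks
without further comment.

\subsection{The LMO functor}
We fix an even rational associator. The LMO functor preserves compositions
and tensor products. It assigns to a Lagrangian cobordism with
parenthesized ends the exponential of a series of connected diagrams. The
colors are $i^+$ for the top handles (inputs) and $i^-$ for the bottom
handles (outputs). The composite $F\circ G$ glues the $i^+$-legs of $F$ to
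the $i^-$-legs of $G$ in all ways. In particular, composing with
$\exp\ang{P,i^+}$ substitutes $P$ for $i^-$ in $G$, and symmetrically.
For a homology cylinder,
$\Zt=\exp(\sum_i\ang{i^+,i^-})\,\Zt^Y$, where $\Zt^Y$ has no struts.
For a bottom tangle in the cube, $\Zt=\chi^{-1}Z$, where $Z$ is the
Kontsevich integral and $\chi$ is the symmetrization map.

We use the cobordisms $\eta,\varepsilon,\mu,\Delta,\psi,c,Y$ of
\cite[Section~5]{CHM08}, the coproduct $\Delta_t=\psi^{-1}\circ\Delta$,
and the mirror image $c'$ of the clasp $c$. Their values up to degree two
follow from \cite[Proposition~5.8 and Table~5.2]{CHM08}. Write $x,x'$ for
inputs, $y,y'$ for outputs, and $a*b=\log(e^ae^b)$. Then
$\Zt(\eta)=\Zt(\varepsilon)=\emptyset$, and
\begin{align}
\log\Zt(\mu)&\equiv_0\ang{y,x*x'},\label{eq:mu}\\
\log\Zt(\Delta_t)&\equiv_0\ang{x,y*y'}+\tfrac14\ang{[x,y],[x,y']},
 \label{eq:Delta}\\
\log\Zt(c)&\equiv_0-\ang{y,y'}+\tfrac18O(y,y')
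 \pm\tfrac18\ang{[y,y'],[y,y']}.\label{eq:c}
\end{align}
A mirror reflection multiplies a term of $Z$ by $(-1)^k$, where $2k$ is
its total number of vertices and legs. Hence \eqref{eq:c} holds for $c'$
with the strut $+\ang{y,y'}$. The braiding $\psi^{\pm1}$ is congruent to
a transposition. A change of parentheses is congruent to the identity:
a non-trivial term of the associator has at least three legs, and each of
them creates a vertex on the handle that it meets.

Finally, $\Zt(Y)=\exp(-V)$, where every diagram in $V$ carries all three
input colors. With $T$ the tripod on these colors,
\begin{equation}\label{eq:Y}
V_1=T,\qquad V_2=\tfrac12\sum_u\pm\dd_uT .
\end{equation}
We put $W=\emptyset-\exp(-V)$. Both $V$ and $W$ are tame of order one.

\subsection{Claspers}
Let $\one$ be the trivial cylinder. For a graph clasper $G$ in $M$, let
$[M,G]$ be the alternating sum of the surgeries along all unions of
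components of $G$. These sums, for $G$ of degree $n$, span
$\F_n\subset\Z\IC$. A diagram $J$ is realized by a clasper $G(J)$ in
$\one$, and $\SSS_n(J)=[\one,G(J)]\in\F_n/\F_{n+1}$. For connected $J$,
one sets $\sss_n(J)=\one_{G(J)}$. We need two standard facts.

\begin{enumerate}
\item[(C1)] The homomorphisms $\SSS_n$ and $\sss_n$ are onto for $n\ge2$,
the kernel of $\sss_n$ is torsion, and $\Zt^Y$ vanishes on $\F_n$ in
degrees less than $n$ (\cite[Section~8.5]{Hab00},
\cite[Theorems~7.11 and~8.8]{CHM08}).
\item[(C2)] If $G$ has degree one, the class of $[\one,G]$ modulo $\F_2$
is determined up to sign by the framed leaves of $G$. It is additive when
a leaf is cut into two (\cite[Section~4]{GGP01}).
\end{enumerate}

Next we recall the decomposition used in the proofs of
\cite[Theorem~7.11]{CHM08} and \cite[Theorem~1.1]{NSS22a}. Put
$\Delta_b=(\mu\otimes\Id_1)\circ(\Id_1\otimes c')$. For
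$\Delta_\ast=\Delta_t,\Delta_b$, let $\Delta_\ast^0=\Id_1$ and
$\Delta_\ast^k=(\Delta_\ast^{k-1}\otimes\Id_1)\circ\Delta_\ast$. Set
$L_{r,s}=(\Delta_b^s\otimes\Id_r)\circ\Delta_t^r$.
Suppose that $J$ has $n$ vertices, $e$ internal edges, $r_i$ legs colored
$i^+$, and $s_i$ legs colored $i^-$. Then $G(J)$ can be chosen so that
\[
\one_{G(J)}=(\Id_g\otimes Y^{\otimes n})\circ\Psi\circ
(L_{r_1,s_1}\otimes\dots\otimes L_{r_g,s_g}\otimes c^{\otimes e}).
\]
Here $\Psi$ is composed of braidings and changes of parentheses. It sends
the first output of each $L_{r_i,s_i}$ to $\Id_g$, and the other outputs
to the $Y$'s as prescribed by $J$. Replacing one or more of the $Y$'s of a
component by $\varepsilon^{\otimes3}$ undoes the surgery on that
component. So $(-1)^{n+b_0(J)}[\one,G(J)]$ is obtained by replacing every
$Y$ with $\varepsilon^{\otimes3}-Y$, whose value is $W$.

Give each leg $u$ of $J$, of color $\ell(u)$, a new color $z_u$, and use
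it also for the corresponding output of $L_{r_i,s_i}$. Place $W$ at every
vertex of $J$, glue through $\Zt(c)$ along every internal edge, and
multiply by $(-1)^e$. Call the result $K(J)$. The struts of
$\sum_i\log\Zt(L_{r_i,s_i})$ are the $\ang{i^+,i^-}$ and the
$\ang{\ell(u),z_u}$. Let $\Gamma=\Gamma_1+\Gamma_2+\cdots$ be the rest of
this sum. Since $b_1(J)=e-n+b_0(J)$, we obtain
\begin{equation}\label{eq:glue}
(-1)^{b_1(J)}\Zt^Y([\one,G(J)])\equiv_nK(J)\bullet\exp\Gamma .
\end{equation}
Here $K\bullet F$ is the sum of all ways of gluing every $z$-colored leg
of $F$ to a leg of $K$ of the same color, after which the remaining
$z_u$-legs are recolored $\ell(u)$.

\section{The homomorphisms $\ZZ_{n+2}$ and $\zz_{n+2}$}\label{sec:hom}

\subsection{Definitions}\label{subsec:def}
Both sides of \eqref{eq:glue} are tame of order $n$. Together with (C1),
applied in degrees $n+1$ and $n+2$, this gives
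\begin{equation}\label{eq:vanish}
\Zt^Y(\xi)\equiv_n0\qquad(\xi\in\F_{n+1},\ n\ge1).
\end{equation}
Thus $\Zt^Y_{n+2}$ induces a homomorphism
$\ZZ_{n+2}\colon\F_n/\F_{n+1}\to\A^Y_{n+2}\otimes\Q/\frac12\Z$. For
$M\in Y_n\IC$, one defines $\zz_{n+2}(M)$ as the class of
$(\log\Zt^Y(M))_{n+2}$. This is the connected part of
$\ZZ_{n+2}(M-\one)$, and it is additive because
$\F_n\F_n\subset\F_{n+1}$.

We now write the operations of \cite{NSS24} in bracket notation. Put
\[
\Lambda(a_1,a_2,a_3,a_4)=\ang{a_1,[a_2,[a_3,a_4]]+[[a_2,a_3],a_4]}.
\]
This is cyclically invariant, and exchanging $a_3$ and $a_4$ changes it by
$3\ang{a_1,[a_2,[a_3,a_4]]}$. Hence $\frac16\Lambda$ is totally symmetric
modulo $\frac12\Lat$. Let $u,v,w$ be legs colored by $x=i^+$ or $y=i^-$.
Each operation below glues the indicated diagram to $J$, with $z_u$ glued
to the leg $u$:
\[
\begin{array}{llll}
\delta^Y_u: & \ang{[x,y],z_u}, &
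\lambda_{u,v}: & \ang{\ell(u),[z_u,z_v]},\\[2pt]
\delta^+_u: & \ang{[x,[x,y]],z_u}, &
H_{u,v}: & \ang{[\ell(u),z_u],[\ell(v),z_v]},\\[2pt]
\delta^-_u: & \ang{[y,[y,x]],z_u}, &
H'_{u,v}: & \Lambda(x,y,z_u,z_v),\\[2pt]
\beta_u: & O(\ell(u),z_u), &
\lambda_{u,v,w}: & \Lambda(\ell(u),z_u,z_v,z_w).
\end{array}
\]
The notation $u\prec v$ refers to the chosen order, so it implies
$\ell(u)=\ell(v)$. Let $U^\pm$ be the set of legs with colors of the form
$i^\pm$. Set $\delta^Y=\sum_u\delta^Y_u$, $\dd=\sum_u\dd_u$, and
$\lambda=\sum_{u\prec v}\lambda_{u,v}$, the sums being over the legs of
the diagram acted on. Then
\begin{align*}
\delta_0(J)&=\frac14\sum_{\{u,v\}}(\delta^Y_u\delta^Y_v+\dd_u\dd_v)J
 +\frac14\sum_u\delta^Y(\dd_uJ)+\frac16\sum_u\ddd_uJ\\
&\quad+\sum_{u\in U^+}\Bigl(\frac14\delta^+_u+\frac1{12}\delta^-_u\Bigr)J
 +\frac1{12}\sum_{u\in U^-}\delta^+_uJ,\\
\delta_1(J)&=\frac14\sum_{u\prec v,\;w}\lambda_{u,v}\delta^Y_wJ
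 +\frac14\sum_u\lambda'(\dd_uJ)+\frac16\sum_{u\prec v}H'_{u,v}J\\
&\quad+\frac14\sum_{u\prec v\in U^+}H_{u,v}J
 +\frac14\sum_i\sum_{\ell(u)=i^+,\;\ell(v)=i^-}H_{u,v}J
 +\frac18\sum_{u\in U^-}\beta_uJ,\\
\delta_2(J)&=\frac14\sum_{\{u\prec v,\;u'\prec v'\}}
 \lambda_{u,v}\lambda_{u',v'}J
 +\frac16\sum_{u\prec v\prec w}\lambda_{u,v,w}J .
\end{align*}
The legs indexing each sum are distinct legs of $J$, and braces indicate
unordered pairs. The operation $\lambda'$ is $\lambda$ without the term
that joins the two copies of $u$. Signs are immaterial in every term with
coefficient $\frac14$. The same holds for $\frac18\beta_uJ$, which equals
$\pm\frac14\bu_pJ$.

\subsection{The LMO functor at leaves, vertices, and edges}

\begin{lemma}\label{lem:leaves}
Let $x$ be the input of $L_{r,s}$, and let
$y,w_1,\dots,w_s,z_1,\dots,z_r$ be its outputs. Up to terms of degree two
in which some $z_j$ or $w_k$ is repeated,
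\begin{align*}
\log\Zt(L_{r,s})\equiv_0{}&\ang{x,y*z_1*\dots*z_r}
 +\ang{y,x*w_s*\dots*w_1}-\ang{x,y}\\
&+\frac14\sum_j\ang{[x,y],[x,z_j]}
 +\frac14\sum_{j<k}\ang{[x,z_j],[x,z_k]}\\
&+\frac14\sum_{j,k}\ang{[x,z_j],[y,w_k]}+\frac18\sum_kO(y,w_k).
\end{align*}
\end{lemma}

\begin{proof}
The leading terms of \eqref{eq:mu} and \eqref{eq:Delta} act by
substitution. The additional terms have degree two, so they need only be
glued to struts. Induction on $r$ and $s$ therefore gives, with $z_0=y$,
\begin{align*}
\log\Zt(\Delta_t^r)&\equiv_0\ang{x,y*z_1*\dots*z_r}
 +\frac14\sum_{0\le j<k\le r}\ang{[x,z_j],[x,z_k]},\\
\log\Zt(\Delta_b^s)&\equiv_0\ang{y,x*w_s*\dots*w_1}
 +\frac18\sum_kO(y,w_k),
\end{align*}
up to terms of the excluded kind. Now glue the $x$-legs of the second
series to the $y$-legs of the first. Gluing to the strut $\ang{x,y}$
reproduces each term. The only other gluings of degree at most two join
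$\frac12\ang{y,[x,w_k]}$ to $\frac12\ang{x,[y,z_j]}$, and they give
$\pm\frac14\ang{[x,z_j],[y,w_k]}$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:vertex}
With $T$ as in \eqref{eq:Y}, we have
\[
V\equiv_1T+\frac12\dd T+\frac14\sum_{\{u,v\}}\dd_u\dd_vT
 +\frac16\sum_u\ddd_uT .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, only $V_3$ is in question. Since all three colors occur
in each diagram, $V_3$ consists of trees with five legs and a multiple
$\kappa O$ of the wheel $O$ on the three colors. A clasper in the
handlebody $\varepsilon^{\otimes g}$ or $\eta^{\otimes g}$ can be pushed
into a collar of the boundary. So (C2) and \eqref{eq:vanish} apply there,
on setting all $i^-$, respectively all $i^+$, equal to zero.

\emph{The trees.}
In each tree of $V_3$, some color occurs only once. Name the colors
$a,b,d$ in any order. The trees of $V$ with a single $d$-leg add up to
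$\pm\ang{P(a,b),d}$ for a Lie series $P=[a,b]+\cdots$. Expand $P$ in
associative words, and let $p_{ij}$ be the coefficient of $a^ib^j$. Then
$p_{11}=1$, and $p_{21},p_{12}\in\{\pm\frac12\}$ by \eqref{eq:Y}. The free
Lie algebra has rank one in each of the bidegrees $(3,1)$ and $(2,2)$, so
the corresponding parts of $P$ are
\[
p_{31}[a,[a,[a,b]]]\qquad\text{and}\qquad p_{22}[a,[[a,b],b]].
\]
These monomials represent $\ddd_aT$ and $\dd_a\dd_bT$.

The cobordism $Y$ is the surgery of $\varepsilon^{\otimes3}$ along a
clasper of degree one whose leaves are the three cores. Composing it with
$\mu$ at the input $a$ replaces one leaf by the band sum of two cores of
$\varepsilon^{\otimes4}$. Cut this leaf. By (C2), \eqref{eq:mu}, and
\eqref{eq:vanish}, the connected parts satisfy
\[
V(a*a',b,d)\equiv_1V(a,b,d)+V(a',b,d).
\]
Hence the words $a^2a'b$ and $aa'b^2$ have coefficients in $\frac12\Z$ in
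$P(a*a',b)$. The coefficients of $aa'$ and $a^2a'$ in $a*a'$ are
$\frac12$ and $\frac1{12}$, so this says
\[
p_{31}+\tfrac12p_{21}+\tfrac1{12}\in\tfrac12\Z,\qquad
p_{22}+\tfrac12p_{12}\in\tfrac12\Z .
\]
Thus $p_{31}\equiv\frac16$ and $p_{22}\equiv\frac14$ modulo $\frac12\Z$,
as required.

\emph{The wheel.}
It remains to prove $\kappa\in\frac12\Z$. Let $\tau$ be a six-strand braid
which brings together the left strands of the three arcs of the trivial
bottom tangle. Let $\rho=[\sigma_1^2,\sigma_2^2]$ be the Borromean braid
on these three strands, and let $B$ be the bottom tangle obtained by
inserting $\tau^{-1}\rho\tau$. Inserting $\rho$ is a surgery along a
clasper of degree one whose leaves are meridians of the strands (see
\cite{Hab00} or \cite[Section~2.4]{MP19}). Apply (C2) and \eqref{eq:glue}
to $T(1^-,2^-,3^-)$, with $i^+=0$. By Lemma~\ref{lem:leaves},
\[
\pm\log\Zt(B)\equiv_1V+\tfrac18\sum_u\beta_uT .
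\]
For a series of diagrams, let $\omega$ be the coefficient of $O$, and let
$h$ be the sum of the coefficients of the three trees $\dd_uT$. Since
$\beta_uT=\pm2O$, the series $\Zt(B)$ has
\begin{equation}\label{eq:omega}
\omega\in\pm\kappa+\tfrac14+\tfrac12\Z,\qquad h\in\tfrac12+\Z .
\end{equation}

We compare this with the Kontsevich integral. Both $O$ and $\dd_uT$ have
Vassiliev degree three. Write $t_{jk}$ for a chord between strands $j$ and
$k$, and put $t=[t_{12},t_{23}]$. The associator is trivial in Vassiliev
degree one. Hence, up to Vassiliev degree three,
\[
Z(\rho)=1+t+\tfrac12[t_{12}+t_{23},t].
\]
Up to Vassiliev degree one, $Z(\tau)$ is a permutation times
$1+\frac12\sum\pm t_{jk}$. It follows that the part of $Z(B)$ of Vassiliev
degree three is a half-integral combination of commutators $[t_{jk},t]$.
By STU, it is a half-integral combination of trees $D$ with four legs
which meet all three arcs.

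Two legs of such a $D$ lie on one arc, and
$\chi^{-1}D=D'\pm\frac12D''$, where $D'$ forgets their order and $D''$
merges them. If they are attached to different vertices, then
$D'=\pm\dd_uT$ and $D''=\pm O$. Otherwise $D'=0$ and $D''=\pm2O$. In both
cases $\omega-\frac12h\in\Z$ for $\chi^{-1}D$. Therefore
$\omega-\frac12h\in\frac12\Z$ for $\Zt(B)$, and \eqref{eq:omega} gives
$\kappa\in\frac12\Z$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $J$ be as in Theorem~\ref{thm:formula}, with its legs colored by the
$z_u$. Then
\begin{align*}
K(J)\equiv_n{}&J+\frac12\Bigl(\dd J+\sum_TJ\sqcup T\Bigr)
 +\frac14\sum_{\{u,v\}}\dd_u\dd_vJ+\frac16\sum_u\ddd_uJ\\
&+\sum_T\Bigl(\frac14\dd(J\sqcup T)+\frac16J\sqcup T\sqcup T\Bigr)
 +\frac14\sum_{\{T,T'\}}J\sqcup T\sqcup T'.
\end{align*}
\end{lemma}

\begin{proof}
We have $W=V-\frac12V^2+\frac16V^3-\cdots$ and $V_1V_2\in\frac12\Lat$.
Lemma~\ref{lem:vertex} thus gives
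\[
W\equiv_1T+\frac12(\dd T+T^2)+\frac14\sum_{\{u,v\}}\dd_u\dd_vT
 +\frac16\sum_u\ddd_uT+\frac16T^3 .
\]
First consider the gluings that use exactly one strut of $\Zt(c)$ on each
internal edge. Their sign cancels the factor $(-1)^e$. Only legs of $J$
can be doubled or tripled, and powers of $T$ can occur only at components
of degree one. These gluings give the stated expression. Here we use that,
in $\frac14\dd(J\sqcup T)$, the terms doubling a leg of one of the two
copies of $T$ cancel in pairs.

A strut of $\Zt(c)$ uses one leg at each end of its edge, and $J$ has no
self-loop. So the other gluings have degree at least $n+2$, and those of
degree $n+2$ are of two kinds.

(a) Every vertex carries $T$, and one internal edge uses a degree two term
of \eqref{eq:c}. Only the bubble fits. It contributes
$\pm\frac14\bu_pJ$, where $p$ is an end of that edge.

(b) Two adjacent vertices carry terms of $W_2$, and an edge between them
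is doubled. Each gluing has coefficient $\pm\frac14$. If one of the
vertices carries $T^2$, exchanging its two copies pairs up the gluings, so
their sum lies in $\frac12\Lat$. Otherwise both vertices double the same
edge. There are then two gluings, which differ by $\pm\bu_pJ$ by IHX.
Their contribution is $\frac14\bu_pJ$ modulo $\frac12\Lat$.

Thus (a) and (b) cancel on each internal edge.
\end{proof}

\subsection{The surgery formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $K=K(J)$. By \eqref{eq:glue}, we have to evaluate
\[
K_{n+2}\bullet\emptyset+K_{n+1}\bullet\Gamma_1
 +J\bullet\tfrac12\Gamma_1^2+J\bullet\Gamma_2
\]
modulo $\frac12\Lat$. Each color $z_u$ occurs only once in $J$, so the
terms excluded in Lemma~\ref{lem:leaves} do not contribute. If we omit the
terms in which some $a_k$ with $k\ge1$ is repeated, then up to length three
\begin{align*}
a_0*\dots*a_r={}&\sum_ja_j+\frac12\sum_{j<k}[a_j,a_k]
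 +\frac1{12}\sum_{k\ge1}[a_0,[a_0,a_k]]\\
&+\frac16\sum_{j<k<l}\bigl([a_j,[a_k,a_l]]+[[a_j,a_k],a_l]\bigr).
\end{align*}
In particular, $\Gamma_1$ is half the sum of the trees defining the
$\delta^Y_u$ and the $\lambda_{u,v}$, up to signs. We treat the four
summands in turn.

The first is given by Lemma~\ref{lem:core}. It supplies the terms
$\dd_u\dd_v$ and $\ddd_u$ of $\delta_0$, and all terms involving $T$ except
$\frac14(\delta^Y+\lambda)(J\sqcup T)$.

No term of $\Gamma_1$ joins two copies of one leg. The second summand is
therefore
\[
\frac14\sum_u(\delta^Y+\lambda')(\dd_uJ)
 +\frac14\sum_T(\delta^Y+\lambda)(J\sqcup T).
\]
We may write $\lambda$ in the last sum because joining two copies of one
leg of $T$ creates a bracket $[P,P]$, which vanishes rationally.

The third summand chooses two terms of $\Gamma_1$ on disjoint sets of
legs. It gives the terms $\delta^Y_u\delta^Y_v$,
$\lambda_{u,v}\delta^Y_w$, and $\lambda_{u,v}\lambda_{u',v'}$, each with
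coefficient $\frac14$.

In the fourth summand, the two products in Lemma~\ref{lem:leaves} give
$\frac1{12}\delta^-_u$ for $u\in U^+$ and $\frac1{12}\delta^+_u$ for
$u\in U^-$. Their triples $j<k<l$ give $\frac16H'_{u,v}$ when $j=0$, and
$\frac16\lambda_{u,v,w}$ otherwise. The four remaining sums in that lemma
give $\frac14\delta^+_u$ for $u\in U^+$, the two sums of
$\frac14H_{u,v}$, and $\frac18\beta_u$ for $u\in U^-$.
This proves the second formula.

If $J$ is connected, then $\SSS_n(J)=\one-\sss_n(J)$, and the first
formula follows by taking connected parts. Indeed, for $n\ge2$ there is no
component $T$. For $n=1$, the only additional connected terms are those of
$\frac14\lambda(J\sqcup J)$ which join a leg $u$ of the first copy to a leg
$v$ of the second. The terms $(u,v)$ and $(v,u)$ cancel, and the terms
$(u,u)$ vanish as above.
\end{proof}

\begin{remark}\label{rem:missing}
Let $J=T\sqcup T'$ with $T=T(1^+,2^+,3^+)$ and $T'=T(4^+,5^+,6^+)$. The
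part of $\Zt^Y([\one,G(J)])$ consisting of unions of tripods is
$(\emptyset-e^{-T})(\emptyset-e^{-T'})$. In degree four it equals
$\frac16T^3T'+\frac14T^2T'^2+\frac16TT'^3$. The middle term does not lie
in $\frac12\Lat$, and it is the last sum in Theorem~\ref{thm:formula}.
\end{remark}

\section{Torsion in the group $Y_n\IC/Y_{n+1}$}\label{sec:tor}

For words $w_1,w_2,w_3$ in the colors, let $\theta(w_1;w_2;w_3)$ be the
theta graph with legs spelling these words along its three edges. The
words are read from one vertex to the other, with all legs on the same
side. By \cite[Proposition~4.2]{NSS22b}, the module $\A^c_{n,2}$ is
generated by theta graphs with trees attached, subject only to the AS and
IHX relations among such diagrams. Expanding the attached trees into
commutators of legs, we obtain the following presentation. The generators
are the $\theta(w_1;w_2;w_3)$ with $n-2$ legs. They are symmetric in
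$w_1,w_2,w_3$, reversing all three words multiplies them by $(-1)^n$, and
\begin{equation}\label{eq:vertexrel}
\theta(aw_1;w_2;w_3)+\theta(w_1;aw_2;w_3)+\theta(w_1;w_2;aw_3)=0
\end{equation}
for every color $a$.

\subsection{Elements of order $3$}
The elements used below were observed to be killed by $3$ in
\cite[Remark~4.7]{NSS24}, where the discovery of $3$-torsion among Jacobi
diagrams is credited to K.~Ishikawa. The function $\phi$ is an integral
specialization of the polynomial description of two-loop diagrams, for
which see \cite[Section~6]{Roz01}.

\begin{proof}[Proof of Theorem~\ref{thm:sixm}]
Let $R$ be the commutative polynomial ring over $\Z$ on the $2g$ colors.
Define $\phi\colon\A^c_{6m+2,2}\to R$ by
\[
\phi(\theta(w_1;w_2;w_3))
=\frac{(-2)^{|w_1|}+(-2)^{|w_2|}+(-2)^{|w_3|}}{3}\;w_1w_2w_3 .
\]
The symmetry relations hold because the degree is even, and
\eqref{eq:vertexrel} holds because $-2+1+1=0$. Since
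$(-2)^k\equiv1-3k\pmod9$ and there are $6m$ legs, the coefficient is an
integer congruent to $1$ modulo $3$. Note also that $\phi$ vanishes on a
diagram with a commutator attached to the theta graph.

Let $w$ be a word of length $2m-1$, let $b$ be a color, and put
$J=\theta(wb;w;w)\in\A^c_{6m,2}$. The reversed form of
\eqref{eq:vertexrel} gives $3J=0$. Hence $\zz_{6m+2}(\sss_{6m}(J))$ is
unchanged by multiplication by $4$. By Theorem~\ref{thm:formula}, its
two-loop part is $-4\delta_0(J)$. In $4\delta_0(J)$, the terms that had
coefficient $\frac14$ disappear, and $\phi$ kills the terms
$\delta^\pm_uJ$. Only $\frac23\sum_u\ddd_uJ$ remains. Summing over the
letters $a$ of $w$, we get
\[
\phi(4\delta_0(J))=\frac23\,w^3b\Bigl(3\sum_aa^2+b^2\Bigr)
=\frac16(wb)^3\in R\otimes\Q/\tfrac12\Z .
\]
Every monomial of degree $2m$ is of the form $wb$. There are
$\binom{2g+2m-1}{2m}$ such monomials, and the elements $\frac16(wb)^3$ are
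linearly independent over $\Z/3\Z$. So are the corresponding elements
$\sss_{6m}(J)$.
\end{proof}

\subsection{The group $Y_6\IC/Y_7$}

\begin{proposition}\label{prop:A6}
We have $\tor\A^c_6\cong(\Z/3\Z)^{4g^2}$.
\end{proposition}

\begin{proof}
A diagram in $\A^c_{6,l}$ has $8-2l$ legs, so $l\le4$. In even degrees,
the modules of trees and of one-loop diagrams are torsion-free
(\cite[Corollary~1.2]{CST12}, \cite[Proposition~5.2]{NSS22a}).

\emph{The case $l=2$.}
First give the four legs distinct colors, and let $a,b,c,d$ run over their
orderings. Put $B(abcd)=\theta(abc;d;)$ and $D_{ab}=\theta(ab;c;d)$. The
symmetries of these diagrams are $B(abcd)=B(cbad)$ and $D_{ab}=D_{ba}$.
The relations \eqref{eq:vertexrel} are
\begin{gather*}
\theta(abcd;;)=-2B(bcda),\qquad\theta(bc;ad;)=-B(abcd)-D_{bc},\\
D_{ab}+D_{ac}+D_{ad}=0 .
\end{gather*}
The first two eliminate all generators other than $B$ and $D$. The
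symmetries $\theta(bc;ad;)=\theta(cb;da;)=\theta(ad;bc;)$ become
\[
B(abcd)=B(dcba),\qquad B(abcd)+D_{bc}=B(badc)+D_{ad}.
\]
Thus $B$ is invariant under the dihedral group of the square $abcd$, that
is, it depends only on the partition $\{ac\,|\,bd\}$. The last relation
then reads $D_{bc}=D_{ad}$, and the symmetry of $\theta(abcd;;)$ holds
automatically. The module is therefore
\[
\Z\Pi\oplus(\Z\Pi/\Z\sigma),
\]
where $\Pi$ is the set of the three partitions of the legs into pairs and
$\sigma$ is their sum.

For arbitrary colors, we take coinvariants under the permutations of
equally colored legs. If these fix an element of $\Pi$, the relation
$\sigma=0$ eliminates that element, and the coinvariants are free.
Otherwise they act transitively on $\Pi$, and we get $\Z\oplus\Z/3\Z$.
This happens exactly for the colorings $(a,a,a,b)$, with $a=b$ allowed.
There are $4g^2$ of them.

\emph{The cases $l=3,4$.}
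On connected diagrams, $\bu=\bu_p$ is a homomorphism independent of $p$
(\cite[Section~4.1]{NSS22b}; it is Vogel's element $t$~\cite{Vog11}).
Choose a cycle in a diagram. If an edge joins it to a vertex off the
cycle, IHX on that edge lengthens the cycle, as in the reduction to chord
diagrams in \cite{BN95}. Hence we may assume that the cycle passes through
all vertices, so that it has $l-1$ chords.

A chord between vertices at distance one or two on the cycle forms a
bubble or a triangle, and then the diagram lies in the image of $\bu$.
The only other possibility is a hexagon $123456$ with chords $14$ and
$25$, and with either the chord $36$ or legs at $3$ and $6$. Applying IHX
to the chord $14$ gives two diagrams, which have triangles on the edges
$23$ and $25$ respectively. So $\A^c_{6,l}=\bu\,\A^c_{4,l-1}$. On a square
every chord has length at most two, and so
$\A^c_{6,l}=\bu^2\A^c_{2,l-2}$.

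For fixed colors, this module is generated by $\bu^2O(a,b)$ if $l=3$, and
by $\bu^2\theta(;;)$ if $l=4$. The weight system of $\mathfrak{so}_3$ is
non-zero on $O(a,b)$ and on $\theta(;;)$, and $\bu$ multiplies it by
$\pm1$. These cyclic groups are thus infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By (C1), the map $\sss_6$ is onto and has a torsion kernel. Hence
$\tor(Y_6\IC/Y_7)$ is a quotient of $\tor\A^c_6$, and
Proposition~\ref{prop:A6} shows that it is $(\Z/3\Z)^r$ with $r\le4g^2$.
Theorem~\ref{thm:sixm} with $m=1$ gives $r\ge\binom{2g+1}{2}$.
\end{proof}

\end{document}
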